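\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Distance-regular graphs with a large negative eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider distance-regular graphs of valency $k$ and arbitrary diameter that have an eigenvalue $\theta\neq\pm k$ for which $|\theta|$ is a large fraction of $k$. For every $\alpha>1/\sqrt2$, we show that all but finitely many distance-regular graphs with an eigenvalue in $(-k,-\alpha k]$ are polygons, hypercubes, folded cubes, Odd graphs or doubled Odd graphs. The constant $1/\sqrt2$ is best possible. The same conclusion holds for triangle-free distance-regular graphs with second largest eigenvalue at least $\frac{9}{10}k$.

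\bigskip
\noindent{\bf Key Words: distance-regular graphs; smallest eigenvalue; Krein conditions; Odd graphs; folded cubes}\\
\noindent{\bf 2020 Mathematics Subject Classification: 05E30}
\end{abstract}

\section{Introduction}

A connected $k$-regular graph is bipartite exactly when $-k$ is an eigenvalue. In this paper, we ask which distance-regular graphs have an eigenvalue that is close to $-k$ but different from it.

Let $\Gamma$ be a non-bipartite distance-regular graph with valency $k$, diameter $D$ and smallest eigenvalue $\theta_D$. Qiao and Koolen \cite{qk1} showed that for fixed $D\geq3$ and $\alpha>0$, only finitely many such graphs satisfy $\theta_D\leq-\alpha k$. They conjectured that for large diameter the graphs with $\theta_D\leq-\frac12k$ belong to a few known families (see \cite{qk2}, which studies the case $a_1=1$). Qiao, Jing and Koolen \cite{qjk} classified the graphs with $\theta_D\leq-\frac{D-1}{D}k$ for $D=4,5$, and showed that the odd girth is large when $\theta_D/k$ is close to $-1$. As far as we know, no classification for unbounded diameter was known for any fixed $\alpha<1$, or even for $\alpha=\frac{D-1}{D}$.

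In Theorem~\ref{main}, we give this classification, up to finitely many graphs, for every $\alpha>1/\sqrt2$. The theorem also covers bipartite graphs, and these show that its constant is sharp. In Corollary~\ref{cor}, we solve the problem with $\frac{D-1}{D}$ for all large $D$, and find the exact bound on $\theta_D/k$ for large odd girth. We do not settle the conjecture of Qiao and Koolen in the remaining range $\frac12\leq\alpha\leq1/\sqrt2$, and we do not list the finitely many exceptions.

Our method is related to an idea of Koolen and Park \cite{kp}. An eigenvalue of size proportional to $k$ has a standard sequence $(u_i)$ that decays slowly. By Biggs' formula $1/m=\sum k_iu_i^2/v$, its multiplicity $m$ is then too small for a graph of large valency. This argument needs control of the number $v$ of vertices, which is lost when the diameter grows. However, $1/m$ is just one coefficient in the eigenspace expansion of the sequence $(u_i^2)$, and by the Krein conditions all the coefficients are non-negative. We use all of them at once. It turns out that, as $k\to\infty$, the differences $c_{n+1}-c_n$ become the moments of a probability measure, and integrality leaves only three possible measures.

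In the last section, we turn to the second largest eigenvalue $\theta_1$. The graphs with $\theta_1=b_1-1$ and $c_2\geq2$ are described in \cite[Theorem 4.4.11]{bcn}, and Kivva \cite{kiv} proved a stable version for geometric graphs. In general, Pyber and Skresanov \cite{ps} obtained a spectral gap of order $k/D^2$. In Theorem~\ref{second}, we show that triangle-free distance-regular graphs outside five families have a spectral gap of order $k$.

\section{Definitions and preliminaries}

Graphs are finite and simple. We refer to \cite{bcn,dkt} for background and for the named families. A connected graph $\Gamma$ of diameter $D$ is {\em distance-regular} if, whenever $d(v,w)=i$, the numbers $c_i$, $a_i$, $b_i$ of neighbors of $w$ at distance $i-1$, $i$, $i+1$ from $v$ depend only on $i$. The valency is $k=b_0=a_i+b_i+c_i$, and $a_0=c_0=b_D=0$.

If $\theta$ is an eigenvalue of $\Gamma$, we call $\theta/k$ a {\em normalized eigenvalue}. The set of these is denoted by $\Lambda\subseteq[-1,1]$. Define polynomials $U_0=1$, $U_1=z$, $\ldots$, $U_D$ by
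\begin{equation}\label{rec}
c_iU_{i-1}+a_iU_i+b_iU_{i+1}=kzU_i\qquad(1\leq i\leq D-1).
\end{equation}
For $z\in\Lambda$ this also holds for $i=D$, without the term $b_DU_{D+1}$. For $\xi\in\Lambda$, the numbers $u_i=U_i(\xi)$ form the {\em standard sequence} of $\xi$. The matrix $M_\xi=(u_{d(v,w)})_{v,w}$ is a positive multiple of the primitive idempotent for $k\xi$. So it is the Gram matrix of a family of unit vectors $\bar v$.

We use the following known results. A {\em covering} is a graph homomorphism that is bijective on the neighborhood of each vertex.

\begin{theorem}\label{bi} (\cite{bdkm})
For each $k\geq3$, the number of distance-regular graphs with valency $k$ is finite.
\end{theorem}

\begin{theorem}\label{local}
Let $\Gamma$ be a distance-regular graph with valency $k$, diameter $D\geq5$ and $a_1=0$.\\
$(i)$ (\cite[Section 4.3B]{bcn}) If $a_2=0$, $c_2=2$ and $c_3=3$, then there is a covering from the $k$-cube onto $\Gamma$.\\
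$(ii)$ (\cite{k92}) If $a_2=a_3=0$, $c_2=1$ and $c_3=c_4=2$, then $\Gamma$ is an Odd graph or a doubled Odd graph.\\
$(iii)$ (\cite{chk}, cf.~\cite{hk}) If $a_2\neq0$, then $c_5\geq2$.
\end{theorem}

The next lemma is a form of the Krein conditions.

\begin{lemma}\label{krein}
For $\xi,\zeta\in\Lambda$ there is a probability measure $\mu_{\xi,\zeta}$ on $\Lambda$ with
\begin{equation}\label{prod}
\int U_i\,d\mu_{\xi,\zeta}=U_i(\xi)U_i(\zeta)\qquad(0\leq i\leq D).
\end{equation}
If $a_1=0$ and $k\geq2$, then it has mean $\xi\zeta$ and variance $(1-\xi^2)(1-\zeta^2)/(k-1)$. In particular, some $z\in\Lambda$ satisfies
\begin{equation}\label{near}
(z-\xi\zeta)^2\leq\frac{(1-\xi^2)(1-\zeta^2)}{k-1}.
\end{equation}
\end{lemma}
\begin{proof}
The entrywise product $M_\xi\circ M_\zeta$ is positive semidefinite and lies in the Bose--Mesner algebra. So it is a non-negative combination of the matrices $M_z$. The diagonal shows that the coefficients sum to $1$. The mean and variance follow from $U_1=z$ and $U_2=(kz^2-1)/(k-1)$.
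\end{proof}

The mass of $\mu_{\xi,\xi}$ at $1$ is the number $1/m$ of the introduction. We also need three facts on integer moments. The arguments are classical and go back to Kronecker, Fekete and P\'olya.

\begin{lemma}\label{int}
Let $\nu$ be a finite signed measure on $\mathbb R$ with compact support $S$, such that $\int s^nd\nu$ is an integer for all $n\geq0$.\\
$(i)$ If $S\subseteq[-2,2]$ and $\nu$ has total variation less than $\frac12$, then $\nu=0$.\\
$(ii)$ If $S\subset(-\sqrt2,\sqrt2)$, then $S\subseteq\{-1,0,1\}$.\\
$(iii)$ If $S\subset(-2,2)$ and $\nu\geq0$, then $S$ is finite.
\end{lemma}
\begin{proof}
For $j\geq1$, let $T_j$ be the monic integer polynomial with $T_j(2\cos\phi)=2\cos j\phi$.

$(i)$ The integrals of $1,T_1,T_2,\ldots$ are integers of absolute value less than $1$. So all moments vanish, and $\nu=0$.

$(ii)$ The polynomials $f_N=s^2(s^2-1)^N$ tend to $0$ uniformly on $S$. The integer polynomials $(s^2-1)^j$ and $s(s^2-1)^j$ $(j\geq0)$ span $\mathbb R[s]$ and are bounded by $\sqrt2$ on $S$. For large $N$ they therefore all have integral $0$ against $f_N\nu$. Hence $f_N\nu=0$.

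$(iii)$ Let $S\subseteq[-r,r]$ with $0<r<2$. The integer $\det(\int s^{i+j}d\nu)_{0\leq i,j\leq n}$ is the Gram determinant of $1$ and the monic polynomials $(r/2)^jT_j(2s/r)$, $1\leq j\leq n$. By Hadamard's inequality it is at most $\nu(S)\prod_{j=1}^n4(r/2)^{2j}$, so it is $0$ for large $n$. Then a non-zero polynomial vanishes on $S$.
\end{proof}

\section{Distance-regular graphs with an eigenvalue below $-k/\sqrt2$}

In this section we prove the classification. We first determine the initial intersection numbers when the valency is large. We then show that these determine the graph.

\subsection{Some results on sequences of graphs}

By a {\em sequence} we mean a sequence of triangle-free distance-regular graphs with $k\to\infty$. We suppress its index, and take limits along it. Let $\Sigma$ be the set of real numbers whose distance to $\Lambda$ tends to $0$. By (\ref{near}), $\Sigma$ is closed under multiplication.

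We call a sequence {\em stable} if $D\to\infty$, each $a_n$ and each $c_n$ is eventually constant, and $\Sigma$ contains a number $x$ with $0<|x|<1$. When we speak of the numbers $a_n$, $c_n$ of a stable sequence, we mean these eventual values.

\begin{lemma}\label{stable}
Let $0<\alpha<1$, and let $I$ be $(-1,-\alpha]$ or $[\alpha,1)$. If every graph of a sequence has a normalized eigenvalue in $I$, then there is a stable subsequence with a number $x\in\Sigma\cap I$ such that $c_n\leq x^{2-2n}/(1-x^2)$ for all $n\geq1$.
\end{lemma}
\begin{proof}
We first find $x$. We may assume that the given normalized eigenvalues converge, and there is nothing to do unless the limit is $\pm1$. Let $k\geq17$. For $\xi\in\Lambda$ with $\frac12\leq|\xi|<1$, (\ref{near}) gives $z\in\Lambda$ with $|z-\xi^2|\leq\frac14(1-\xi^2)$, and hence
$$\tfrac98(1-|\xi|)\leq1-z\leq\tfrac52(1-|\xi|).$$
Put $\delta=(1-\alpha)/3$. Starting from the given eigenvalue, we repeat this step until $1-z\geq\delta$. Then $z\in[\alpha,1-\delta]$. So, for a subsequence, $\Sigma$ contains a number $y\in[\alpha,1)$. If the original limit is $-1$, then $-y\in\Sigma$ as well. This gives $x\in\Sigma\cap I$.

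Take $\xi\in\Lambda$ with $\xi\to x$, with standard sequence $(u_i)$, and fix a vertex $v$. As $a_1=0$, the vectors $\bar w-u_1\bar v$, for $w$ adjacent to $v$, have Gram matrix with diagonal entries $1-u_1^2$ and other entries $u_2-u_1^2\leq0$. Its largest eigenvalue is $1-u_2$. Taking inner products with the unit vector of a vertex at distance $n$ from $v$, we obtain
\begin{equation}\label{bessel}
c_n(u_{n-1}-u_1u_n)^2+a_n(1-u_1)^2u_n^2\leq1-u_2 .
\end{equation}
Suppose that eventually $D\geq n$, and that $a_i$ and $c_i$ are bounded for $i<n$. Then $u_i\to x^i$ for $i\leq n$ by (\ref{rec}). So $a_n$ and $c_n$ are bounded by (\ref{bessel}), and eventually $b_n>0$, that is, $D\geq n+1$. Induction and a diagonal argument give a stable subsequence. The bound on $c_n$ is the limit of (\ref{bessel}).
\end{proof}

The measures in the next proposition are constructed in the same way as the canonical measure of an infinitely divisible distribution.

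\begin{proposition}\label{meas}
For a stable sequence there are compactly supported signed measures $\gamma$ and $\eta$ with
$$\int s^nd\gamma=c_{n+1}-c_n,\qquad\int s^nd\eta=a_{n+1}-a_n\qquad(n\geq0).$$
For all $x,y\in\Sigma$ with $0<|x|,|y|<1$, the measure
$$\sigma_{x,y}=(x^{-2}-1)(y^{-2}-1)\gamma+(x^{-1}-1)(y^{-1}-1)\eta$$
is non-negative, and each point $s$ of its support satisfies $sxy\in\Sigma$. Moreover, $\gamma$ and $\eta$ are linear combinations of $\sigma_{x,x}$ and $\sigma_{x,x^2}$.
\end{proposition}
\begin{proof}
Put $C_n=\sum_{i<n}c_i$ and $A_n=\sum_{i<n}a_i$. We can write (\ref{rec}) as
\begin{equation}\label{rec2}
U_{n+1}=zU_n-\tfrac1k\big(c_n(U_{n-1}-U_{n+1})+a_n(U_n-U_{n+1})\big).
\end{equation}
By induction, for fixed $n$ we have, coefficient by coefficient,
$$U_n=z^n-\tfrac1k\big(C_n(z^{n-2}-z^n)+A_n(z^{n-1}-z^n)\big)+O(k^{-2}).$$
(Here and below, terms with a negative exponent or index have coefficient zero.)

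Take $\xi,\zeta\in\Lambda$ with $\xi\to x$ and $\zeta\to y$. Put $\mu=\mu_{\xi,\zeta}$ and $s=z/(\xi\zeta)$. By Lemma~\ref{krein}, $\mu$ tends to the point mass at $z=xy$. So (\ref{prod}) gives
$$k\int(s^n-1)\,d\mu\longrightarrow(x^{-2}-1)(y^{-2}-1)C_n+(x^{-1}-1)(y^{-1}-1)A_n .$$
Taking second differences in $n$, we see that $k\int s^n(s-1)^2d\mu$ tends to
$$(x^{-2}-1)(y^{-2}-1)(c_{n+1}-c_n)+(x^{-1}-1)(y^{-1}-1)(a_{n+1}-a_n).$$
The non-negative measures $k(s-1)^2\mu$, in the variable $s$, have uniformly bounded supports. Hence they converge weakly to a measure $\sigma_{x,y}\geq0$ with these moments. Each point $s$ of its support is a limit of points of their supports, so $sxy\in\Sigma$.

The ratio $(x^{-1}+1)(y^{-1}+1)$ of the two coefficients takes different values for $y=x$ and $y=x^2$. So suitable linear combinations $\gamma$, $\eta$ of $\sigma_{x,x}$ and $\sigma_{x,x^2}$ have the required moments. The formula for $\sigma_{x,y}$ follows, as a compactly supported measure is determined by its moments.
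\end{proof}

Note that $\gamma$ has total mass $1$ and $\eta$ has total mass $0$. If $x=-1/p\in\Sigma$ with $p>1$, then $\sigma_{x,x}\geq0$ and $\sigma_{x,x^2}\geq0$ say that
\begin{equation}\label{dom}
-(p-1)^2\gamma\leq\eta\leq(p-1)(p^2+1)\gamma .
\end{equation}
In this case $\gamma$ is a probability measure.

\begin{proposition}\label{three}
Consider a stable sequence and a number $x$ as in Lemma~\ref{stable}, with $-1<x<-1/\sqrt2$. Then $a_n=0$ for all $n$, and one of the following holds:\\
$(1)$ $c_n=1$ for all $n\geq1$,\\
$(2)$ $c_n=\lceil n/2\rceil$ for all $n$,\\
$(3)$ $c_n=n$ for all $n$.
\end{proposition}
\begin{proof}
Write $x=-1/p$, so that $1<p^2<2$. The moments of $\gamma$ are $O(p^{2n})$ by Lemma~\ref{stable}. So $\gamma$ is supported in $[-p^2,p^2]$, and by (\ref{dom}) the same holds for $\eta$. As $\eta$ has total mass $0$, (\ref{dom}) shows that its total variation is at most $2(p-1)^2<\frac12$. By Lemma~\ref{int}, $\eta=0$, so that all $a_n$ vanish, and the support $S$ of $\gamma$ is finite.

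Let $R=\max\{|s|:s\in S\}$. Suppose first that $R<\sqrt2$. Then $S\subseteq\{-1,0,1\}$ by Lemma~\ref{int}~$(ii)$. The numbers $\gamma(\{1\})+\gamma(\{-1\})=c_3-c_2$ and $\gamma(\{1\})-\gamma(\{-1\})=c_2-c_1$ are non-negative integers. So the masses at $1$ and $-1$ are $(0,0)$, $(\frac12,\frac12)$ or $(1,0)$. These give $(1)$, $(2)$ and $(3)$.

Now suppose that $R\geq\sqrt2$, so that $R^2>p^2$. We will derive a contradiction from the terms of order $k^{-2}$ in (\ref{prod}). With $C_n$ as above, put
$$F_n=\sum_{1\leq i<n}c_iC_{i-1},\qquad G_n=\sum_{1\leq i<n}c_iC_{i+1}.$$
With $Z=z^{-2}$, induction in (\ref{rec2}) gives
$$U_n=z^n\Big(1-\frac{(Z-1)C_n}{k}+\frac{(Z-1)(ZF_n-G_n)}{k^2}\Big)+O(k^{-3}).$$
Take $\xi\in\Lambda$ with $\xi\to x$. Put $X=\xi^{-2}$, $s=Xz$, $\mu=\mu_{\xi,\xi}$ and $N_n=\int s^nd\mu$. We know that $N_j=1+O(1/k)$ for each $j$. So (\ref{prod}), divided by $\xi^{2n}$, reads
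\begin{multline*}
N_n-\frac{C_n(X^2N_{n-2}-N_n)}{k}+\frac{(X^2-1)(X^2F_n-G_n)}{k^2}\\
=\Big(1-\frac{(X-1)C_n}{k}+\frac{(X-1)(XF_n-G_n)}{k^2}\Big)^2+O(k^{-3}).
\end{multline*}
This gives $N_n=1+(X-1)^2C_n/k+O(k^{-2})$. Substituting this back, we find
$$N_n=1+(X-1)^2\Big(\frac{C_n}{k}+\frac{\psi_n}{k^2}\Big)+O(k^{-3}),$$
where $\psi_n=X^2C_nC_{n-2}-X(X+2)F_n+G_n$.

Let $Q(s)=(s-1)^2\prod_{r\in S}(s-r)^2=\sum_jq_js^j$. Then $\sum_jq_j=0$. Also $\sum_jq_jC_{n+j}=0$ for all $n\geq0$, since the second differences of $(C_n)$ are the moments of $\gamma$. Hence
$$k^2\int s^nQ(s)\,d\mu\longrightarrow(p^2-1)^2\sum_jq_j\psi_{n+j},$$
where from now on $X=p^2$ in $\psi_n$. As $Q\geq0$, and $|s|\leq\xi^{-2}$ on the support of $\mu$, it follows that
\begin{equation}\label{growth}
\Big|\sum_jq_j\psi_{n+j}\Big|\leq p^{2n}\sum_jq_j\psi_j\qquad(n\geq0).
\end{equation}

For large $n$, the number $C_n$ is given by an exponential polynomial, that is, a finite sum of terms $P_r(n)r^n$ with polynomials $P_r$. Hence the same is true of $\psi_n$. We have $C_n=h_RR^n+h_{-R}(-R)^n+\cdots$, where $h_r=\gamma(\{r\})/(r-1)^2$ and the omitted terms have $|r|<R$. Here $h_R>0$, as otherwise $C_n$ would be negative for large odd $n$. Using $c_i=C_{i+1}-C_i$, we see that the terms of $\psi_n$ with base $\pm R^2$ are
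$$\sum_{r,t\in\{R,-R\}}h_rh_t\,(rt)^n\Big(\frac{X^2}{t^2}+\frac{r-1}{rt-1}\Big(t-\frac{X(X+2)}{t}\Big)\Big).$$
If $h_{-R}=0$, then the coefficient of $R^{2n}$ is
$$h_R^2\,\frac{(X-R)^2+R^2(R-1)}{R^2(R+1)}>0 .$$
If $h_{-R}>0$, then the coefficient of $(-R^2)^n$ is
$$h_Rh_{-R}\,\frac{2(X-R^2)^2}{R^2(R^2+1)}>0 .$$
As $Q(\pm R^2)\neq0$, the exponential polynomial $\sum_jq_j\psi_{n+j}$ has a non-zero term with base of absolute value $R^2>p^2$. This contradicts (\ref{growth}).
\end{proof}

\subsection{Graphs that start like a tree or a hypercube}

Proposition~\ref{three} only concerns fixed distances. In cases $(1)$ and $(3)$ we now examine the first distance at which an individual graph leaves the pattern.

Let $\hat c_i=1$ for all $i\geq1$, or $\hat c_i=i$ for all $i$. Put $\hat a_i=0$ and $\hat b_i=k-\hat c_i$, and let $\hat U_i$ be the polynomials defined by (\ref{rec}) with these numbers.

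\begin{lemma}\label{dev}
Let $\Gamma$ be a distance-regular graph, let $\xi\in\Lambda$, and let $\rho>0$ satisfy $2\rho\leq|\xi|\leq1-\rho$. Suppose that $n$ is the least index with $1\leq n\leq D$ and $(a_n,c_n)\neq(0,\hat c_n)$, and that $\hat c_n\leq\min\{c_n,\rho^2k\}$. Let $L$ be the linear functional on polynomials given by $L(\hat U_j)=\hat U_j(\xi)^2$. If $P$ is monic of degree $d\leq n$ and non-negative on $[-1,1]$, then
$$L\big((1-z^{n+1-d})P\big)\geq\rho^{3n+2}/k .$$
\end{lemma}
\begin{proof}
Put $\mu=\mu_{\xi,\xi}$. As $U_j=\hat U_j$ for $j\leq n$, the functional $L$ agrees with integration against $\mu$ in degree at most $n$.

Put $w_j=\hat U_j(|\xi|)$, so that $\hat U_j(\xi)=\pm w_j$. We claim that $\rho w_j\leq w_{j+1}\leq|\xi|w_j$ for $0\leq j\leq n$. This is clear for $j=0$. If it holds for $j-1$, then $\hat b_jw_{j+1}=k|\xi|w_j-\hat c_jw_{j-1}$ lies between $\rho kw_j$ and $(k|\xi|-\hat c_j)w_j$, and the claim follows.

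Put $e=c_n-\hat c_n\geq0$. Then $e+a_n\geq1$ and $e+a_n+b_n=\hat b_n$. On $\Lambda$ we have
$$\hat b_n\hat U_{n+1}=eU_{n-1}+a_nU_n+b_nU_{n+1},$$
where the last term is absent if $n=D$. Write $u_i=U_i(\xi)$ and $\hat u=\hat U_{n+1}(\xi)$. Then $\hat u$ is a weighted mean of $u_{n-1},u_n,u_{n+1}$, and by (\ref{prod}), $\int\hat U_{n+1}d\mu$ is the same weighted mean of their squares. So
$$\int\hat U_{n+1}\,d\mu-L(\hat U_{n+1})\geq\frac{e(u_{n-1}-\hat u)^2+a_n(u_n-\hat u)^2}{\hat b_n}\geq\frac{\rho^{2n+2}}{k},$$
because both differences have absolute value at least $w_n-w_{n+1}\geq\rho^{n+1}$.

The leading coefficient of $\hat U_{n+1}$ is $\prod_{j=1}^nk/\hat b_j\leq(1-\rho^2)^{-n}\leq\rho^{-n}$. Hence $\int W\,d\mu-L(W)\geq\rho^{3n+2}/k$ for every monic $W$ of degree $n+1$. For $W=z^{n+1-d}P$ we have $\int W\,d\mu\leq\int P\,d\mu=L(P)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{rigid}
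Consider a stable sequence with $a_i=0$ for all $i$.\\
$(i)$ It is not possible that $c_i=1$ for all $i\geq1$.\\
$(ii)$ If $c_i=i$ for all $i$, then all but finitely many of the graphs are hypercubes or folded cubes.
\end{proposition}
\begin{proof}
Take $\xi\in\Lambda$ with $\xi\to x$, where $0<|x|<1$. Fix $\rho>0$ such that eventually $2\rho\leq|\xi|\leq1-\rho$. In each part, $n$ is the index of Lemma~\ref{dev} for the individual graph $\Gamma$, and $d$ is the even number in $\{n-1,n\}$. By the hypothesis, $n\to\infty$.

$(i)$ Take $\hat c_i=1$. The index $n$ exists, since $a_D+c_D=k$. Here $\hat U_j$ is defined for all $j$, and
\begin{equation}\label{tree}
z\hat U_0=\hat U_1,\qquad z\hat U_j=\tfrac1k\hat U_{j-1}+\tfrac{k-1}{k}\hat U_{j+1}\quad(j\geq1).
\end{equation}
So $\hat U_j(\xi)=Ar^j+Bt^j$, where $r$ and $t$ are the roots of $(k-1)Y^2-k\xi Y+1$. We have $r\to x$ and $rt=1/(k-1)$, and $A$, $B$ are bounded. Thus $\hat U_j(\xi)^2=A^2r^{2j}+O((k-1)^{-j})$, uniformly in $j$.

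Put $z_0=\frac1kr^{-2}+\frac{k-1}{k}r^2$, which is bounded. For $j\geq1$ the terms with $A^2$ cancel in $L((z-z_0)\hat U_j)$. So there is a constant $M$ such that $|L((z-z_0)\hat U_j)|\leq Mk^{-j/2}$ for all $j\geq0$ and all large $k$. By (\ref{tree}) and induction on $l$,
$$|L(z^l(z-z_0)\hat U_j)|\leq M\,2^lk^{-(l+j)/2}\qquad(j,l\geq0).$$
Let $P=z^{d-2}(z-z_0)^2$. Then $(1-z^{n+1-d})P$ is a combination, with bounded coefficients, of four polynomials $z^l(z-z_0)$ with $l\geq n-3$. Lemma~\ref{dev} gives $\rho^{3n+2}/k\leq M'(2/\sqrt k)^{n-3}$ for a constant $M'$. This is false when $n\geq6$ and $k$ is large.

$(ii)$ Take $\hat c_i=i$. For large $k$, Theorem~\ref{local}~$(i)$ gives a covering $\pi$ from the $k$-cube onto $\Gamma$. We regard the vertices of the cube as subsets of a $k$-set. Assume that $\Gamma$ is not the $k$-cube. Then the index $n$ exists, as otherwise $\Gamma$ would have $2^k$ vertices. Lifting a geodesic of length $n$ shows that $c_n\geq n$.

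We first show that $n>k^{2/3}$ for large $k$. Eigenvalues of $\Gamma$ are eigenvalues of the cube, so $\xi=1-2w/k$ for an integer $w$. The number $\hat U_j(\xi)$ is the mean of $(-1)^{|T\cap J|}$, where $J$ is a fixed $j$-set and $T$ is a uniformly random $w$-set. Hence $L(f)$ is the mean of $f(z)$, where
$$z=1-\frac{2|T\triangle T'|}{k}=\xi^2+\frac4k\Big(|T\cap T'|-\frac{w^2}{k}\Big)$$
and $T$, $T'$ are independent random $w$-sets. By Hoeffding's inequality for sampling without replacement \cite{hoe}, the probability that $|z-\xi^2|\geq\tau$ is at most $2\exp(-k\tau^2/8)$. So $P=(z-\xi^2)^d$ satisfies
$$L(P)\leq2\,(d/2)!\,(8/k)^{d/2}\leq2(4n/k)^{d/2}.$$
If $n\leq k^{2/3}$, then Lemma~\ref{dev} gives $\rho^{3n+2}/k\leq4(4k^{-1/3})^{(n-1)/2}$. This is false when $n\geq8$ and $k$ is large.

Let $\delta$ be the least distance between two distinct vertices in the same fibre of $\pi$. Balls of radius $n-1$ have the same size in the cube and in $\Gamma$, so $\pi$ is injective on them. Hence $\delta\geq2n-1$. We may assume that a fibre $\mathcal C=\pi^{-1}(v)$ contains the empty set and a $\delta$-set. Put $t=\lfloor(\delta-1)/2\rfloor$.

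The $\delta$-sets in $\mathcal C$ form a $t$-design, by the usual argument for completely regular codes \cite{gvt}. Indeed, the distance matrices of the cube are polynomials in its adjacency matrix. So the number of members of $\mathcal C$ at a given distance from a set $Y$ depends only on $d(\pi(Y),v)$, which is the distance from $Y$ to $\mathcal C$. Every $t$-set $Y$ has distance $t$ from $\mathcal C$, and the members of $\mathcal C$ at distance $\delta-t$ from $Y$ are exactly the $\delta$-sets in $\mathcal C$ that contain $Y$.

Suppose that $\delta<k$. Two blocks meet in at most $\delta/2\leq t+1$ points. Deriving at $t-2$ points gives a $2$-design with $k'=k-t+2$ points and block size $\delta'=\delta-t+2<k'$, in which two blocks meet in at most $3$ points. It has $b\geq k'$ blocks by Fisher's inequality. Counting the intersections with one block gives $\delta'(b\delta'/k'-1)\leq3(b-1)$, and hence $\delta'^2\leq4k$. But $\delta'\geq n>k^{2/3}$, a contradiction for large $k$.

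So $\delta=k$. All fibres have the same size, so they are the complementary pairs, and $\Gamma$ is the folded $k$-cube.
\end{proof}

\subsection{Classification}

We can now prove the main result.

\begin{theorem}\label{main}
Let $1/\sqrt2<\alpha<1$. Let $\Gamma$ be a distance-regular graph with valency $k$ and an eigenvalue $\theta$ such that $-k<\theta\leq-\alpha k$. Then one of the following holds:\\
$(1)$ $\Gamma$ is a polygon,\\
$(2)$ $\Gamma$ is a hypercube or a folded cube,\\
$(3)$ $\Gamma$ is an Odd graph or a doubled Odd graph,\\
$(4)$ $\Gamma$ belongs to a finite set of graphs that depends only on $\alpha$.
\end{theorem}
\begin{proof}
Suppose that infinitely many such graphs satisfy none of $(1)$, $(2)$, $(3)$. By Theorem~\ref{bi}, their valencies are unbounded. They are triangle-free, as the three unit vectors of a triangle would have a sum of squared length $3+6\theta/k<0$. By Lemma~\ref{stable}, some of them form a stable sequence to which Proposition~\ref{three} applies. The first case of that proposition contradicts Proposition~\ref{rigid}~$(i)$. The second contradicts Theorem~\ref{local}~$(ii)$, and the third contradicts Proposition~\ref{rigid}~$(ii)$.
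\end{proof}

\noindent\textbf{Remark 1.} The doubled Grassmann graph on the subspaces of dimensions $m$ and $m+1$ of $\mathbb F_2^{2m+1}$ has valency $k=2^{m+1}-1$ and eigenvalue $-(k-1)/\sqrt2$. So Theorem~\ref{main} fails for every $\alpha<1/\sqrt2$. The dodecahedron and the Coxeter graph show that $(4)$ is needed.

\begin{corollary}\label{cor}
$(i)$ There is a constant $D_0$ such that, for $D\geq D_0$, the non-bipartite distance-regular graphs with diameter $D$ and $\theta_D\leq-\frac{D-1}{D}k$ are exactly the $(2D+1)$-gon, the folded $(2D+1)$-cube and the Odd graph of valency $D+1$.\\
$(ii)$ With finitely many exceptions in total, a distance-regular graph with valency $k\geq3$ and odd girth $2g+1\geq7$ satisfies $\theta_D\geq-\frac{g}{g+1}k$, with equality exactly for the Odd graph of valency $g+1$.
\end{corollary}
\begin{proof}
The three graphs in $(i)$ are the non-bipartite graphs of diameter $D\geq3$ in $(1)$--$(3)$ of Theorem~\ref{main}. They have odd girth $2D+1$, and $-\theta_D/k$ equals $\cos\frac{\pi}{2D+1}$, $\frac{2D-1}{2D+1}$ and $\frac{D}{D+1}$, respectively. These numbers all exceed $\frac{D-1}{D}$, and $\frac{2D-1}{2D+1}<\frac{D}{D+1}$. Now apply Theorem~\ref{main} with $\alpha=\frac34$.
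\end{proof}

\section{Triangle-free graphs with other large eigenvalues}

This section contains two more results. The first concerns the second largest eigenvalue. The second gives some information for negative eigenvalues when $\alpha$ is arbitrary.

\begin{theorem}\label{second}
All but finitely many triangle-free distance-regular graphs with valency $k$ and second largest eigenvalue $\theta_1\geq\frac{9}{10}k$ are polygons, hypercubes, folded cubes, Odd graphs or doubled Odd graphs.
\end{theorem}
\begin{proof}
Suppose that there are infinitely many other such graphs. By Theorem~\ref{main}, we may assume that none of them has an eigenvalue in $(-k,-0.72k]$. Then none is bipartite, as $-\theta_1$ would be such an eigenvalue. By Theorem~\ref{bi} and Lemma~\ref{stable}, we obtain a stable sequence with $\Sigma\subseteq[-0.72,1]$ and a number $x\in\Sigma\cap[0.9,1)$.

As $x^2>x^3\geq0.729$, Proposition~\ref{meas} shows that $\sigma_{x,x}$ and $\sigma_{x,x^2}$ are supported in $(-1,\sqrt2)$. The same then holds for $\gamma$ and $\eta$. By Lemma~\ref{int}~$(ii)$, these are supported in $\{0,1\}$. So $c_{n+1}-c_n=c_2-1$ and $a_{n+1}-a_n=a_2$ for all $n\geq1$. The masses of $\gamma$ and $\eta$ at $0$ are $2-c_2$ and $-a_2$, and $\sigma_{x,x}\geq0$ gives
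$$a_2\leq(x^{-1}+1)^2(2-c_2).$$
Hence $c_2\leq2$. If $c_2=2$, then $a_2=0$, so $a_n=0$ and $c_n=n$ for all $n$. If $c_2=1$, then $c_n=1$ for all $n\geq1$, so $a_2=0$ by Theorem~\ref{local}~$(iii)$, and again all $a_n$ vanish. Both cases contradict Proposition~\ref{rigid}.
\end{proof}

\begin{theorem}\label{any}
For each $\alpha\in(0,1)$ there is a number $\kappa(\alpha)$ with the following property. Let $\Gamma$ be a triangle-free distance-regular graph with valency $k\geq\kappa(\alpha)$ and an eigenvalue in $(-k,-\alpha k]$. Then $D\geq3$ and $c_3\geq2$, so $\Gamma$ has girth at most six. If moreover $(c_2,c_3)=(2,3)$, then $\Gamma$ is a hypercube or a folded cube.
\end{theorem}
\begin{proof}
Otherwise, Lemma~\ref{stable} gives a stable sequence of counterexamples for which (\ref{dom}) holds, and for which $c_3=1$ or $(c_2,c_3)=(2,3)$. Then $\int s^2d\gamma=0$ or $\int(s-1)^2d\gamma=0$, respectively. So $\gamma$ is the point mass at $0$ or at $1$, and $c_n=1$ for all $n\geq1$ or $c_n=n$ for all $n$. By (\ref{dom}), $\eta$ is concentrated at the same point. As it has total mass $0$, all $a_n$ vanish. This contradicts Proposition~\ref{rigid}.
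\end{proof}

\noindent\textbf{Remark 2.} The graphs of Remark 1 are bipartite. The Hermitian forms graphs over $\mathbb F_4$ are triangle-free and non-bipartite, and have $\theta_D=-\frac12(k+1)$. So for non-bipartite graphs the best constant in Theorem~\ref{main} lies between $\frac12$ and $1/\sqrt2$.

\medskip
\noindent\textbf{Question.} Does Theorem~\ref{main} hold for non-bipartite graphs for every $\alpha>\frac12$?

\begin{thebibliography}{99}
\bibitem{bdkm}
S. Bang, A. Dubickas, J. H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, Adv. Math. 269 (2015) 1--55.

\bibitem{bcn}
A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-Regular Graphs, Springer-Verlag, Berlin, 1989.

\bibitem{chk}
Y.-L. Chen, A. Hiraki and J. H. Koolen, On distance-regular graphs with $c_4=1$ and $a_1\neq a_2$, Kyushu J. Math. 52 (1998).

\bibitem{dkt}
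E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, Electron. J. Combin. (2016), Dynamic Survey DS22.

\bibitem{gvt}
J.-M. Goethals and H. C. A. van Tilborg, Uniformly packed codes, Philips Res. Rep. 30 (1975) 9--36.

\bibitem{hk}
A. Hiraki and J. H. Koolen, An improvement of the Ivanov bound, Ann. Comb. 2 (1998) 131--135.

\bibitem{hoe}
W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963) 13--30.

\bibitem{kiv}
B. Kivva, A characterization of Johnson and Hamming graphs and proof of Babai's conjecture, J. Combin. Theory Ser. B 151 (2021).

\bibitem{k92}
J. H. Koolen, On subgraphs in distance-regular graphs, J. Algebraic Combin. 1 (1992) 353--362.

\bibitem{kp}
J. H. Koolen and J. Park, Distance-regular graphs with large $a_1$ or $c_2$, arXiv preprint, August 2010.

\bibitem{ps}
L. Pyber and S. V. Skresanov, On the automorphism group of a distance-regular graph, J. Combin. Theory Ser. B (2025).

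\bibitem{qjk}
Z. Qiao, Y. Jing and J. H. Koolen, Non-bipartite distance-regular graphs with a small smallest eigenvalue, Electron. J. Combin. 26 (2019).

\bibitem{qk1}
Z. Qiao and J. H. Koolen, A valency bound for distance-regular graphs, J. Combin. Theory Ser. A 155 (2018) 304--320.

\bibitem{qk2}
Z. Qiao and J. H. Koolen, A new characterization of the dual polar graphs, J. Combin. Theory Ser. B (2019).
\end{thebibliography}
\end{document}
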